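\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title[The nonlocal Green's identity]{The nonlocal Green's identity from the classical divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal operators, Green's identity, heterogeneous localization, local boundary conditions}
\subjclass[2020]{45K05, 35J20}

\begin{document}

\begin{abstract}
We give a short proof of the Green's identity of Scott and Du for nonlocal operators whose horizon vanishes at the boundary of the domain. The chain rule turns a difference quotient with variable step into an average of directional derivatives. One classical integration by parts then produces the boundary term exactly, and the remaining term is identified by testing with compactly supported functions. The proof uses no boundary layer, no parametrization of the boundary, and no prior estimate of the operator up to the boundary. It also applies to Lipschitz domains, linearly vanishing horizons and nonlinear operators.
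\end{abstract}

\maketitle

\section{Introduction}

Nonlocal diffusion on a bounded domain $\Omega\subset\R^d$ is modeled by equations $\cL u=f$ in which $\cL$ is an integral operator with a finite range of interaction, called the horizon. When the horizon is constant, the equation is usually supplemented by a constraint on a layer of positive volume \cite{DGLZ}. Another approach, heterogeneous localization, lets the horizon shrink to zero at $\p\Omega$. Functions of finite energy then have traces \cite{TD}, and classical boundary conditions can be imposed \cite{TTD}.

The pointwise and variational forms of such problems are linked by a Green's identity whose boundary term is the classical one. This identity is the main theorem of Scott and Du \cite[Theorem~1.1]{SD}, and their treatment of boundary-value problems is built on it. Their proof first bounds $\cL u$ up to the boundary through a cancellation in the first moment of the kernel. It then removes a boundary layer and computes, in normal coordinates, the limit of the interactions across the edge of that layer, separately for the two halves of the kernel. The sequel \cite{SD2} treats Lipschitz domains and nonlinear operators, again by truncating the operator and passing to a limit. The recent works \cite{CLQ,HST} draw on \cite{SD2} for the identity. Our purpose is to show that the identity of \cite{SD} follows from a single integration by parts on all of $\Omega$.

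\subsection{Main results}

Given a profile $\rho$ and a localization function $\eta$, define for $x,y\in\Omega$
\begin{equation}\label{eq:kernel}
 k(x,y):=\frac{1}{\eta(x)^{d+2}}\,\rho\Big(\frac{|y-x|}{\eta(x)}\Big),
 \qquad K(x,y):=\frac{k(x,y)+k(y,x)}{2}.
\end{equation}
The nonlocal operator and its bilinear form are
\begin{align*}
 \cL u(x)&:=2\int_\Omega K(x,y)\big(u(x)-u(y)\big)\dd y,\\
 B(u,v)&:=\int_\Omega\int_\Omega K(x,y)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\dd y\dd x.
\end{align*}
In \cite{SD}, $\eta$, $K$, $\cL$ and $B$ are written $\eta_\delta$, $\rho_{\delta,2}$, $\cL_\delta$ and $B_{\rho,\delta}$. We assume that
\begin{gather}
 \rho\ge0\text{ is bounded and Borel},\quad \rho=0\text{ on }[1,\infty),\quad
 \int_{|z|<1}|z|^2\rho(|z|)\dd z=d,\tag{$\mathrm{A}_\rho$}\label{Arho}\\
 \eta\in C^2(\oO),\quad \eta>0\text{ and }|\nabla\eta|\le\tfrac13\text{ in }\Omega,\quad
 \eta=0\text{ and }\nabla\eta=0\text{ on }\p\Omega.\tag{$\mathrm{A}_\eta$}\label{Aeta}
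\end{gather}

\begin{theorem}[Nonlocal Green's identity]\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and assume \eqref{Arho} and \eqref{Aeta}. If $u\in C^2(\oO)$ and $v\in C^1(\oO)$, then $\cL u\in L^1(\Omega)$ and
\begin{equation}\label{eq:green}
 B(u,v)=\int_\Omega \cL u\;v\dd x+\int_{\p\Omega}\frac{\p u}{\p\nu}\,v\dd\sigma .
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{SD} for every admissible horizon parameter $\delta$. There the domain and both functions are of class $C^2$, and the hypotheses on $\rho$ include \eqref{Arho}. The function $\eta_\delta\in C^2(\oO)$ equals $\dist(\cdot,\p\Omega)^2$ near $\p\Omega$, so it vanishes on $\p\Omega$ together with its gradient. It is positive in $\Omega$, as \eqref{eq:kernel} requires. Finally, $|\nabla\eta_\delta|\le\kappa_1\sqrt\delta$ for a constant $\kappa_1$ with $\delta<1/(9\kappa_1^2)$, so \eqref{Aeta} holds.

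Two ideas in the proof have a history. Spreading a pair interaction along the segment that joins the two points, so that it becomes a divergence, is the device of Noll \cite{Noll}; Lehoucq and Silling \cite{LS} used it to define the peridynamic stress. The maps $x\mapsto x+t\eta(x)z$ underlie mollifiers with variable step \cite{Bur,HPR}, and Scott and Du use them to prove their embedding theorem \cite[Theorem~1.5]{SD}. Our observation is that these maps fix $\p\Omega$ pointwise, so that an integration by parts in $x$, with $t$ and $z$ held fixed, already displays the boundary term in \eqref{eq:green}. No result of these papers is used below.

Section~\ref{sec:eta} records two elementary properties of $\eta$, and Section~\ref{sec:green} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion}, which is not needed for that proof, discusses extensions.

\subsection{Notation and standard facts}

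We write $\nu$ for the outward unit normal and $\sigma$ for surface measure. The space $C^m(\oO)$ consists of the functions in $C^m(\Omega)$ whose derivatives of order at most $m$ extend continuously to $\oO$. By radial symmetry, \eqref{Arho} gives
\begin{equation}\label{eq:moment}
 \int_{|z|<1}\rho(|z|)\,(z\cdot a)(z\cdot b)\dd z=a\cdot b\qquad(a,b\in\R^d).
\end{equation}
We use two textbook facts.
\begin{enumerate}
\item[(F1)] \emph{The divergence theorem} \cite[Section~4.3]{EG}. For $z\in\R^d$ and $g,w\in W^{1,\infty}(\Omega)\cap C(\oO)$,
\[
 \int_\Omega g\;z\cdot\nabla w\dd x=\int_{\p\Omega}g\,w\;z\cdot\nu\dd\sigma-\int_\Omega w\;z\cdot\nabla g\dd x.
\]
\item[(F2)] \emph{Test functions determine a measure.} Let $\mu$ be a finite signed Borel measure on the open set $\Omega$, and let $f\in L^1_{\mathrm{loc}}(\Omega)$. If $\int\varphi\dd\mu=\int\varphi f\dd x$ for all $\varphi\in C_c^\infty(\Omega)$, then $f\in L^1(\Omega)$ and $\mu=f\dd x$.
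\end{enumerate}
The second is uniqueness in the Riesz representation theorem \cite[Theorem~6.19]{Rudin}. Indeed, that gives $\mu=f\dd x$ on every open $U\Subset\Omega$, and then $\int_U|f|\dd x\le|\mu|(\Omega)$ for all such $U$.

\section{Properties of the heterogeneous localization function}\label{sec:eta}

\begin{lemma}\label{lem:ball}
If $x\in\Omega$ and $|y-x|\le\eta(x)$, then $y\in\Omega$ and $\eta(y)\le2\eta(x)$. Consequently, $K(x,y)\le C\eta(x)^{-d-2}$ for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
Integrating $\nabla\eta$ from $x$ to a nearest boundary point gives $\eta(x)\le\frac13\dist(x,\p\Omega)$. Hence the segment from $x$ to $y$ lies in $\Omega$, and $\eta(y)\le\eta(x)+\frac13|y-x|\le2\eta(x)$. The stated bound is clear for $k(x,y)$. It also holds for $k(y,x)$, because $k(y,x)\neq0$ forces $|x-y|\le\eta(y)$ and hence $\eta(x)\le2\eta(y)$.
\end{proof}

For $|z|\le1$ and $t\in[0,1]$, the map $x\mapsto x+t\eta(x)z$ therefore sends $\Omega$ into $\Omega$, and it fixes every point of $\p\Omega$. For $v\in C^1(\oO)$ and $x\in\oO$ we set
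\begin{equation}\label{eq:Dz}
 v_{t,z}(x):=v\big(x+t\eta(x)z\big),\qquad
 D_zv(x):=\int_0^1z\cdot(\nabla v)\big(x+t\eta(x)z\big)\dd t.
\end{equation}
Note that $D_zv=z\cdot\nabla v$ on $\p\Omega$.

\begin{lemma}\label{lem:chain}
For $v\in C^1(\oO)$, $|z|\le1$ and $x\in\Omega$,
\begin{equation}\label{eq:chain}
 \frac{v(x+\eta(x)z)-v(x)}{\eta(x)}=D_zv(x)=\int_0^1\frac{z\cdot\nabla v_{t,z}(x)}{1+t\,z\cdot\nabla\eta(x)}\dd t.
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the fundamental theorem of calculus. The second follows from the chain rule,
\[
 z\cdot\nabla v_{t,z}(x)=\big(1+t\,z\cdot\nabla\eta(x)\big)\;z\cdot(\nabla v)\big(x+t\eta(x)z\big),
\]
in which the first factor on the right is at least $\frac23$.
\end{proof}

\section{The nonlocal operator and the nonlocal Green's identity}\label{sec:green}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u\in C^2(\oO)$.

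\smallskip
\textit{Step 1: Integration by parts.}
Let $v\in C^1(\oO)$. By symmetry we may replace $K$ by $k$ in $B(u,v)$. We substitute $y=x+\eta(x)z$ in the inner integral, where $z$ ranges over the whole unit ball by Lemma~\ref{lem:ball}. Then \eqref{eq:chain} gives
\begin{equation}\label{eq:B}
\begin{split}
 B(u,v)&=\int_{|z|<1}\rho(|z|)\int_\Omega D_zu\;D_zv\dd x\dd z\\
 &=\int_{|z|<1}\rho(|z|)\int_0^1\int_\Omega g_{t,z}\;z\cdot\nabla v_{t,z}\dd x\dd t\dd z,
 \qquad g_{t,z}:=\frac{D_zu}{1+t\,z\cdot\nabla\eta}.
\end{split}
\end{equation}
These integrands are bounded, so all the integrals converge absolutely. Since $u,\eta\in C^2(\oO)$, formula \eqref{eq:Dz} shows that $g_{t,z}$ and $\nabla g_{t,z}$ are jointly continuous in $(x,t,z)$ on the compact set $\oO\times[0,1]\times\{|z|\le1\}$. On $\p\Omega$ we have $v_{t,z}=v$, and $g_{t,z}=z\cdot\nabla u$ because $\nabla\eta=0$ there. Thus (F1) yields
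\[
 \int_\Omega g_{t,z}\;z\cdot\nabla v_{t,z}\dd x
 =\int_{\p\Omega}(z\cdot\nabla u)(z\cdot\nu)\,v\dd\sigma-\int_\Omega v_{t,z}\;z\cdot\nabla g_{t,z}\dd x.
\]
We insert this in \eqref{eq:B} and use \eqref{eq:moment} to obtain
\begin{equation}\label{eq:mu}
 B(u,v)=\int_{\p\Omega}\frac{\p u}{\p\nu}\,v\dd\sigma+\int_\Omega v\dd\mu .
\end{equation}
Here $\mu$ is the image of the finite signed measure
\[
 -\rho(|z|)\;z\cdot\nabla g_{t,z}(x)\dd x\dd t\dd z\qquad\text{on }\Omega\times[0,1]\times\{|z|<1\}
\]
under the map $(x,t,z)\mapsto x+t\eta(x)z$. This map takes its values in $\Omega$, so $\mu$ is a finite signed measure on the \emph{open} set $\Omega$. It does not depend on $v$.

\smallskip
\textit{Step 2: Identification of $\mu$.}
By Lemma~\ref{lem:ball}, $K$ is bounded on $U\times\Omega$ for every $U\Subset\Omega$. Hence $\cL u$ is defined everywhere in $\Omega$ and is locally bounded. For $\varphi\in C_c^\infty(\Omega)$, the function $K(x,y)(u(x)-u(y))\varphi(x)$ is bounded on $\Omega\times\Omega$. We may therefore split $B(u,\varphi)$ into two integrals and exchange $x$ and $y$ in the second:
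\[
 B(u,\varphi)=2\int_\Omega\int_\Omega K(x,y)\big(u(x)-u(y)\big)\varphi(x)\dd y\dd x=\int_\Omega\cL u\;\varphi\dd x.
\]
On the other hand, $B(u,\varphi)=\int_\Omega\varphi\dd\mu$ by \eqref{eq:mu}. By (F2), $\cL u\in L^1(\Omega)$ and $\mu=\cL u\dd x$. So \eqref{eq:mu} is \eqref{eq:green}.
\end{proof}

\begin{remark}\label{rem:bound}
The boundedness of $\cL u$, which is an input to the proof in \cite{SD}, is now a consequence. The extension of $\eta$ by zero is $\frac13$-Lipschitz on $\R^d$. Hence $x\mapsto x+t\eta(x)z$ is injective, and its Jacobian is $1+t\,z\cdot\nabla\eta\ge\frac23$. It follows that $\|\varphi_{t,z}\|_{L^1}\le\frac32\|\varphi\|_{L^1}$ for $\varphi\in C_c^\infty(\Omega)$. The definition of $\mu$ and duality then give
\[
 \|\cL u\|_{L^\infty}\le C(d,\rho)\sup_{t,z}\|\nabla g_{t,z}\|_{L^\infty}
 \le C'(d,\rho)\big(\|\nabla^2u\|_{L^\infty}+\|\nabla^2\eta\|_{L^\infty}\|\nabla u\|_{L^\infty}\big).
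\]
Under the assumptions of \cite{SD} this bound is uniform in $\delta$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The condition $\nabla\eta=0$ on $\p\Omega$ was used only to evaluate $g_{t,z}$ on the boundary, and linearity in $u$ played no essential role. We close by recording what the same argument gives without them. For a profile $\omega$ and an odd function $\phi$, put
\[
 \gamma(x,y):=\frac{1}{\eta(x)^{d+1}}\,\omega\Big(\frac{|y-x|}{\eta(x)}\Big),\qquad
 \Theta(x,y):=\phi\Big(\frac{u(x)-u(y)}{|x-y|}\Big),
\]
and define
\begin{align*}
 \cL_\phi u(x)&:=\int_\Omega\big(\gamma(x,y)+\gamma(y,x)\big)\Theta(x,y)\dd y,\\
 B_\phi(u,v)&:=\int_\Omega\int_\Omega\gamma(x,y)\,\Theta(x,y)\big(v(x)-v(y)\big)\dd y\dd x.
\end{align*}
The choice $\phi(s)=s$, $\omega(r)=r\rho(r)$ gives back $\cL$ and $B$.

\begin{theorem}\label{thm:general}
Let $\Omega$ be a bounded Lipschitz domain. Let $u,v,\eta\in C^1(\oO)$, with $\nabla u$ and $\nabla\eta$ Lipschitz on $\oO$. Suppose that $\eta>0$ in $\Omega$, that $\eta=0$ on $\p\Omega$, and that $\theta:=R\max|\nabla\eta|<1$ for some $R>0$. Let $\omega\ge0$ be Borel and vanish on $[R,\infty)$, with $\int_{|z|<R}\omega(|z|)\dd z<\infty$. Let $\phi$ be odd and locally Lipschitz. Then the integral $\cL_\phi u(x)$ converges absolutely for almost every $x$, it defines a function in $L^1(\Omega)$, and
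\[
 B_\phi(u,v)=\int_\Omega\cL_\phi u\;v\dd x+\int_{\p\Omega}b\,v\dd\sigma,
 \qquad
 b:=\int_{|z|<R}\omega(|z|)\,\phi\Big(\frac{z\cdot\nabla u}{|z|}\Big)\frac{\artanh(a\,z\cdot\nu)}{a}\dd z.
\]
Here $a:=|\nabla\eta|$, and the last quotient means $z\cdot\nu$ where $a=0$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{lem:ball}, $R\eta\le\theta\dist(\cdot,\p\Omega)$. So for $|z|<R$ the maps $x\mapsto x+t\eta(x)z$ send $\Omega$ into $\Omega$, and \eqref{eq:chain} holds with denominators at least $1-\theta$. The substitution $y=x+\eta(x)z$ gives
\[
 B_\phi(u,v)=\int_{|z|<R}\omega(|z|)\int_0^1\int_\Omega g_{t,z}\;z\cdot\nabla v_{t,z}\dd x\dd t\dd z,
 \qquad g_{t,z}:=\frac{\phi(D_zu/|z|)}{1+t\,z\cdot\nabla\eta}.
\]
By \eqref{eq:Dz}, $g_{t,z}$ is bounded and Lipschitz on $\oO$, uniformly in $t$ and $z\ne0$. As in Step~1, (F1) writes $B_\phi(u,v)$ as a boundary integral plus $\int_\Omega v\dd\mu$, where $\mu$ is a finite signed measure on $\Omega$ that does not depend on $v$.

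Since $\eta$ vanishes on $\p\Omega$ and is positive inside, $\nabla\eta=-a\nu$ at $\sigma$-almost every boundary point. The coefficient of $v$ in the boundary integral is therefore
\[
 \int_{|z|<R}\omega(|z|)\,\phi\Big(\frac{z\cdot\nabla u}{|z|}\Big)\int_0^1\frac{z\cdot\nu}{1-ta\,z\cdot\nu}\dd t\dd z.
\]
The inner integral equals $-a^{-1}\ln(1-a\,z\cdot\nu)$, or $z\cdot\nu$ if $a=0$. Because $\phi$ is odd, only its odd part in $z$ contributes, and this gives $b$.

Now let $\varphi\in C_c^\infty(\Omega)$. Then $|\varphi|\le C\eta$ and $\varphi$ is Lipschitz, so $|\varphi(x)|+|\varphi(y)|\le C\eta(x)$ whenever $\gamma(x,y)\ne0$. Moreover, $\Theta$ is bounded and $\int_\Omega\gamma(x,y)\dd y\le C/\eta(x)$. Hence
\[
 \int_\Omega\int_\Omega\gamma(x,y)\,|\Theta(x,y)|\,\big(|\varphi(x)|+|\varphi(y)|\big)\dd y\dd x<\infty .
\]
By Tonelli's theorem, $\cL_\phi u$ converges absolutely almost everywhere and is locally integrable. By Fubini's theorem and the antisymmetry of $\Theta$, we have $B_\phi(u,\varphi)=\int_\Omega\cL_\phi u\;\varphi\dd x$. We conclude with (F2), as in Step~2.
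\end{proof}

For example, let $\eta=\dist(\cdot,\p\Omega)$ near the boundary of a $C^2$ domain, and let $\rho$ vanish on $[R,\infty)$ with $R\max|\nabla\eta|<1$. Then $a=1$, and for the linear operator we get
\[
 b=C_\rho\,\frac{\p u}{\p\nu},\qquad
 C_\rho=\int_{\{|z|<R,\ z_d>0\}}z_d\ln\Big(\frac{1+z_d}{1-z_d}\Big)\rho(|z|)\dd z .
\]
This is the constant stated without proof in \cite[Proposition~8.1]{SD}.

With $\omega(r)=r^{p-1-\beta}\rho(r)$, $\rho$ bounded and $\beta<d+p-1$, Theorem~\ref{thm:general} also gives the nonlinear boundary fluxes of \cite[Theorem~1.1]{SD2}. That theorem goes further in directions that we have not pursued. It allows $v$ in the nonlocal energy space. It also allows more singular kernels and localization functions with unbounded second derivatives, for which the operator is defined as a limit of truncations in a dual space.

\end{document}
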